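\documentclass[a4paper]{amsart}

\title[Equivalence of Second-Order Recursion Schemes]
      {An Ackermann Lower Bound for the Equivalence of Second-Order Recursion Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]

\newcommand\Nat{\mathbb{N}}
\newcommand\Ack{\textnormal{\textsc{Ackermann}}}
\newcommand\g{\mathsf{g}}
\newcommand\la{\mathsf{a}}
\newcommand\lb{\mathsf{b}}
\newcommand\Sem[1]{[\![#1]\!]}
\newcommand\num[1]{\overline{#1}}
\newcommand\inc{\mathsf{inc}}
\newcommand\dec{\mathsf{dec}}
\newcommand\reset{\mathsf{reset}}
\newcommand\eqdef{\stackrel{\mathrm{def}}{=}}

\begin{document}

\begin{abstract}
  We show that no primitive recursive algorithm decides whether two
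  deterministic recursion schemes of order~2 generate the same tree. The
  problem is \Ack-hard, whereas it is primitive recursive at order~1. The
  bound holds for safe schemes over one binary symbol and two constants. It
  carries over to real-time deterministic stack automata and order-2 pushdown
  automata, and to total deterministic macro tree transducers with monadic
  input and one parameter. We do not settle whether these problems are
  decidable.
\end{abstract}

\maketitle

\section*{Introduction}

Whether two recursive programs unfold to the same tree is one of the oldest
questions about program schemes. When all parameters are trees (order~1), it
amounts to the equivalence of deterministic pushdown
automata~\cite{Courcelle}. S\'enizergues proved that this is
decidable~\cite{Senizergues}, and Stirling gave a primitive recursive
algorithm~\cite{Stirling02}. When parameters may also be functions on trees
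(order~2), no algorithm is known.

We prove that Stirling's bound does not extend to order~2. More precisely,
equivalence is \Ack-hard for each of the following models:
\begin{itemize}
  \item safe recursion schemes of order~2 (Proposition~\ref{prop:main});
  \item real-time deterministic order-2 pushdown automata, and real-time
    deterministic one-way stack automata (Proposition~\ref{prop:automata});
  \item total deterministic macro tree transducers with monadic input and at
    most one parameter per state (Proposition~\ref{prop:mtt}).
\end{itemize}
Order~2 is thus strictly harder than order~1, with no complexity assumption.
This falls short of answering the decidability question, on which we make no
claim either way.

Section~\ref{section:prelim} fixes the notation and states the one external
result that the reductions need. Section~\ref{section:bound} encodes the runs
of a counter machine as pairs of finite trees and derives the bound for
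schemes. Section~\ref{section:models} treats automata and transducers.

\subsection*{Related Works}

Higher-order schemes are studied systematically in~\cite{Damm}, and their
equivalence problem is discussed in~\cite{CM,Ong15}. Their trees have decidable
monadic second-order theories~\cite{KNU,Ong06}, so one can compare a scheme
with a regular tree. Stirling obtained decidability for a restricted class of
second-order grammars~\cite{Stirling06}. For nondeterministic order-2 pushdown
automata, bisimilarity is undecidable~\cite{BG}.

The equivalence problem for macro tree transducers~\cite{EV} goes back to
Engelfriet~\cite{Engelfriet80}. Several subclasses and related models are
decidable, see~\cite{Maneth,SMK}. For all the deterministic models above, the
earlier lower bounds that we know of are elementary. A typical one is
\textsc{ExpTime}-hardness, inherited from the emptiness
problem~\cite{Engelfriet91}.

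We borrow two ideas. Benedikt, Duff, Sharad and Worrell~\cite{BDSW} show that
zeroness of polynomial automata is \Ack-hard by multiplying, along a run of a
counter system, factors that vanish when a counter becomes negative.
Jan\v{c}ar~\cite{Jancar} reduces reset counter machines to bisimilarity of
first-order grammars, and keeps the increments and the decrements of a counter
in separate terms. The first argument needs integer arithmetic, and the known
simulations of polynomial recurrences by iterated pushdowns use
order~3~\cite{FS}. The second needs nondeterminism. What we add is a way to
express a product of differences by plain equality of trees
(Lemma~\ref{lem:selector}), using only operations that are available
deterministically at order~2.

\subsection*{Counters and Trees}

Let $\g$ be a binary symbol and put $D(s)=\g(s,s)$. A scheme of order~2 can
hold a number~$n$ in a parameter, as the function~$D^n$. It can increment this
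number or reset it. It cannot subtract, so we represent a counter by two
numbers~$i$ and~$j$, which become equal when the counter drops below zero.

The scheme never learns that this has happened, but its output can depend on
it. Compare the two trees
\[
  \g\big(\g(s,t),\g(s,t)\big)
  \qquad\hbox{and}\qquad
  \g\big(\g(s,s),\g(t,t)\big)\ .
\]
In the first, the second step of a branch chooses between~$s$ and~$t$. In the
second, the first step does. More generally, we may let step~$i+1$ choose in
one tree and step~$j+1$ in the other. The two trees then differ exactly when
$i\neq j$ and $s\neq t$. By repeating this operation at every decrement, we
get two trees that differ exactly when no counter has ever been negative.

\section{Preliminaries, Recursion Schemes and Reset Machines}
\label{section:prelim}

\subsection{Trees}

Our trees are finite or infinite, and are built from the binary symbol~$\g$
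and two constants~$\la$ and~$\lb$. A node is a word $p=p_1p_2\cdots p_n$
over~$\{1,2\}$, and its depth is~$n$. We put
\[
  D(s)\quad\eqdef\quad\g(s,s)\ .
\]
In $D^n(s)$, all nodes of depth less than~$n$ are labelled~$\g$, and all
subtrees at depth~$n$ are equal to~$s$.

\subsection{Recursion Schemes}

Simple types are generated from the ground type~$o$. The order of~$o$ is~$0$.
For $n\geq1$, the order of $A_1\to\cdots\to A_n\to o$ is one more than the
largest order of an~$A_l$. The terminals are $\g:o\to o\to o$ and
$\la,\lb:o$.

\begin{defi}
  A (deterministic) \emph{recursion scheme} is a finite set of typed
  nonterminals, including a start symbol~$S:o$, with exactly one rule
  \[
    F\,x_1\cdots x_n\quad\to\quad e
  \]
  for each nonterminal~$F$. Both sides have type~$o$, and $e$ is an
  applicative term built from terminals, nonterminals and the
  parameters~$x_l$. The \emph{order} of the scheme is the largest order of a
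  nonterminal.
\end{defi}

A closed term $e:o$ has a value~$\Sem{e}$, which is obtained by rewriting the
head nonterminal until a terminal appears and then continuing in the
arguments. If no terminal ever appears, the value is an extra leaf~$\bot$. We
only need the resulting equations
\[
  \Sem{\la}=\la,\qquad
  \Sem{\lb}=\lb,\qquad
  \Sem{\g\,e_1\,e_2}=\g\big(\Sem{e_1},\Sem{e_2}\big),\qquad
  \Sem{F\,\vec e\,}=\Sem{e[\vec e/\vec x]}\ .
\]
The tree of a scheme is~$\Sem{S}$, and two schemes are \emph{equivalent} when
they have the same tree.

A scheme of order~2 is \emph{safe}~\cite{KNU} if, in each rule, the function
parameters come before the ground parameters and no argument of order~1
contains a ground parameter.

\subsection{Reset Machines}

We use the complexity class $\Ack=\mathbf{F}_\omega$ of~\cite{Schmitz}, with
primitive recursive many-one reductions. This class is closed under complement,
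and a problem that is hard for it is not primitive recursive.

A \emph{reset net} with $d$ places is a finite set of triples $(u,R,v)$, where
$u,v\in\Nat^d$ and $R\subseteq\{1,\dots,d\}$. Such a triple applies to a
marking $m\geq u$: it subtracts~$u$, sets the places in~$R$ to zero, and
adds~$v$.

\begin{prop}[Schnoebelen \cite{Schnoebelen}; see also \cite{Schmitz}]
  \label{prop:nets}
  The following problem is \Ack-hard: given a reset net and markings $m_0$
  and~$m_1$, decide whether some marking $m\geq m_1$ is reachable from~$m_0$.
\end{prop}

It is convenient to change only one counter at a time.

\begin{defi}
  A \emph{reset machine} with $d$ counters consists of a finite set~$Q$ of
  states, two states $q_0,q_f\in Q$, and a finite set~$T$ of transitions
  $(q,\mathit{op},q')$. Each operation $\mathit{op}$ is one of $\inc_k$,
  $\dec_k$ and $\reset_k$, with $1\leq k\leq d$.
\end{defi}

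For $w\in T^*$, let $v_k(w)\in\mathbb{Z}$ be the value of counter~$k$ after
performing the operations of~$w$, starting from~$0$ and allowing negative
values. The word~$w$ is \emph{legal} if $v_k(u)\geq0$ for every prefix~$u$
of~$w$ and every~$k$. The machine \emph{accepts} if some path from $q_0$
to~$q_f$ in its transition graph is legal.

\begin{lem}\label{lem:machines}
  Deciding whether a reset machine accepts is \Ack-hard, and so is the
  complementary problem.
\end{lem}
\begin{proof}
  Given an instance of Proposition~\ref{prop:nets}, take a central state~$q$.
  Connect $q_0$ to~$q$ by increments that add~$m_0$, and $q$ to~$q_f$ by
  decrements that subtract~$m_1$. For each triple $(u,R,v)$, add a cycle
  at~$q$ through fresh states that subtracts~$u$, resets~$R$ and adds~$v$. The
  counter values reachable at~$q$ by legal paths are exactly the reachable
  markings. The machine therefore accepts if and only if one of them is at
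  least~$m_1$. The second claim follows because \Ack{} is closed under
  complement.
\end{proof}

\section{Trees and Counters: the Lower Bound}
\label{section:bound}

Throughout this section and the next, we fix a reset machine~$M$.

\subsection{Selectors}

Everything rests on the following observation.

\begin{lem}\label{lem:coordinates}
  Let $x_1,x_2$ be elements of a set~$X$, and let $0\leq i,j<n$. The maps
  \[
    p\mapsto x_{p_{i+1}}
    \qquad\hbox{and}\qquad
    p\mapsto x_{p_{j+1}}
  \]
  from $\{1,2\}^n$ to~$X$ are different if and only if $i\neq j$ and
  $x_1\neq x_2$.
\end{lem}
\begin{proof}
  They clearly agree if $i=j$ or $x_1=x_2$. Otherwise, they disagree on any
  word~$p$ with $p_{i+1}=1$ and $p_{j+1}=2$.
\end{proof}

\begin{defi}
  For $i,j\in\Nat$ and trees $s$ and~$t$, the \emph{selector} $[i,j](s,t)$ is
  the tree
  \[
    [i,j](s,t)\quad\eqdef\quad D^i\Big(\g\big(D^j(s),D^j(t)\big)\Big)\ .
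  \]
\end{defi}

\begin{lem}\label{lem:selector}
  We have
  \[
    [i,j](s,t)\neq[j,i](s,t)
    \qquad\hbox{if and only if}\qquad
    i\neq j\ \hbox{ and }\ s\neq t\ .
  \]
\end{lem}
\begin{proof}
  In both trees, all nodes of depth at most $i+j$ are labelled~$\g$. The trees
  are thus equal exactly when they have the same subtree at each
  $p\in\{1,2\}^{i+j+1}$. In $[i,j](s,t)$, this subtree is~$s$ if $p_{i+1}=1$
  and~$t$ if $p_{i+1}=2$. In $[j,i](s,t)$, the same holds with $p_{j+1}$ in
  place of~$p_{i+1}$. Lemma~\ref{lem:coordinates} applies with $x_1=s$ and
  $x_2=t$.
\end{proof}

\subsection{Runs as Pairs of Trees}

For $w\in T^*$ and a counter~$k$, consider the longest suffix of~$w$ that
contains no~$\reset_k$. We put
\begin{align*}
  i_k(w)\quad&\eqdef\quad 1+\hbox{the number of $\inc_k$ in this suffix},\\
  j_k(w)\quad&\eqdef\quad \hbox{the number of $\dec_k$ in this suffix},
\end{align*}
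so that
\begin{equation}\label{eqn:value}
  v_k(w)\quad=\quad i_k(w)-j_k(w)-1\ .
\end{equation}

\begin{lem}\label{lem:legal}
  Let $w\in T^*$ and $\tau\in T$.
  \begin{enumerate}
    \item If $\tau$ is not a decrement, then $w\tau$ is legal if and only if
      $w$ is legal.
    \item If $\tau$ performs $\dec_k$, then $w\tau$ is legal if and only if
      $w$ is legal and $i_k(w\tau)\neq j_k(w\tau)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Prefixes of legal words are legal, so we may assume that $w$ is legal.
  Increments and resets keep all values nonnegative, which gives the first
  point. For the second, only counter~$k$ changes, and $v_k(w\tau)\geq-1$.
  Hence $w\tau$ is legal unless $v_k(w\tau)=-1$. By~\eqref{eqn:value}, this
  equality means that $i_k(w\tau)=j_k(w\tau)$.
\end{proof}

\begin{defi}\label{def:pairs}
  We associate finite trees $s(w)$ and $t(w)$ to each $w\in T^*$:
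  \begin{itemize}
    \item $s(\varepsilon)=\la$ and $t(\varepsilon)=\lb$;
    \item if $\tau$ is not a decrement, then $s(w\tau)=s(w)$ and
      $t(w\tau)=t(w)$;
    \item if $\tau$ performs $\dec_k$, then, writing $i=i_k(w\tau)$ and
      $j=j_k(w\tau)$,
      \[
        s(w\tau)=[i,j]\big(s(w),t(w)\big),
        \qquad
        t(w\tau)=[j,i]\big(s(w),t(w)\big)\ .
      \]
  \end{itemize}
\end{defi}

\begin{lem}\label{lem:pairs}
  The trees $s(w)$ and $t(w)$ are complete binary trees of the same height.
  They are different if and only if $w$ is legal.
\end{lem}
\begin{proof}
  We use induction on~$w$. Both claims hold for the empty word. A decrement
  adds $i+j+1$ complete levels to both trees, and other transitions change
  nothing, which proves the first claim. By Lemma~\ref{lem:selector}, the
  property ``$s(w)\neq t(w)$'' satisfies the two recurrences of
  Lemma~\ref{lem:legal}, which proves the second.
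\end{proof}

\subsection{The Two Schemes}

Our main result is the following.

\begin{prop}\label{prop:main}
  Equivalence of recursion schemes of order~2 is \Ack-hard, and in particular
  is not primitive recursive. This remains true when
  \begin{itemize}
    \item both schemes are safe and have $\g$, $\la$ and $\lb$ as their only
      terminals;
    \item all parameters have type $o$ or $o\to o$;
    \item the two trees contain no~$\bot$ and have the same set of nodes.
  \end{itemize}
\end{prop}

We first describe the schemes. They traverse the transition graph of~$M$,
keeping $i_k$ and~$j_k$ in function parameters $f_k$ and~$h_k$, and keeping $s$
and~$t$ in ground parameters $x$ and~$y$.

\begin{defi}\label{def:schemes}
  The schemes $\mathcal{G}_1$ and $\mathcal{G}_2$ have nonterminals $S$, $I$,
  $N$, $K$ and~$F_q$ for $q\in Q$. The parameters $f,h,f_k,h_k$ have type
  $o\to o$, and $x,y$ have type~$o$. The first four rules are
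  \begin{align*}
    I\,x \quad&\to\quad x\ ,\\
    N\,f\,x \quad&\to\quad \g\,(f\,x)\,(f\,x)\ ,\\
    K\,f\,h\,x\,y \quad&\to\quad f\,\big(\g\,(h\,x)\,(h\,y)\big)\ ,\\
    S \quad&\to\quad
      F_{q_0}\,\underbrace{(N I)\cdots(N I)}_{d}\,
               \underbrace{I\cdots I}_{d}\,\la\,\lb\ .
  \end{align*}
  If $\tau_1,\dots,\tau_m$ are the transitions leaving~$q$, the rule
  for~$F_q$ is
  \[
    F_q\,f_1\cdots f_d\,h_1\cdots h_d\,x\,y
    \quad\to\quad
    \g\,e_{\tau_1}\,\big(\g\,e_{\tau_2}\,(\cdots(\g\,e_{\tau_m}\,r_q)\cdots)\big)\ ,
  \]
  where the right side is just~$r_q$ when $m=0$. For a transition~$\tau$ with
  target~$q'$, the term~$e_\tau$ is
  $F_{q'}\,f_1\cdots f_d\,h_1\cdots h_d\,x\,y$ with the following simultaneous
  replacements:
  \[
    \begin{array}{ll}
      \inc_k:   & f_k:=N f_k\ ;\\[2pt]
      \reset_k: & f_k:=N I,\quad h_k:=I\ ;\\[2pt]
      \dec_k:   & h_k:=N h_k,\quad
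                  x:=K\,f_k\,(N h_k)\,x\,y,\quad
                  y:=K\,(N h_k)\,f_k\,x\,y\ .
    \end{array}
  \]
  Finally, $r_q=\la$ for $q\neq q_f$, while $r_{q_f}$ is $x$
  in~$\mathcal{G}_1$ and $y$ in~$\mathcal{G}_2$.
\end{defi}

The two schemes differ in a single symbol.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
  The schemes are computed from~$M$ in polynomial time and have order~2. Their
  arguments of order~1 are $I$, $NI$, $f_k$, $h_k$, $Nf_k$ and~$Nh_k$. None of
  these contains a ground parameter, so the schemes are safe. By
  Lemma~\ref{lem:machines}, it remains to describe their trees and to show that
  these differ exactly when $M$ accepts.

  \smallbreak
  Define numerals by $\num{0}=I$ and $\num{n+1}=N\,\num{n}$. By induction
  on~$n$, we have $\Sem{\num{n}\,e}=D^n(\Sem{e})$ for every closed term $e:o$.
  It follows that
  \begin{equation}\label{eqn:K}
    \Sem{K\,\num{n}\,\num{m}\,X\,Y}
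    \quad=\quad
    [n,m]\big(\Sem{X},\Sem{Y}\big)
  \end{equation}
  for all closed terms $X,Y:o$.

  To each path~$w$ starting from~$q_0$, we associate a closed term~$C(w)$. The
  term $C(\varepsilon)$ is the right side of the rule for~$S$. The term
  $C(w\tau)$ is the instance of~$e_\tau$ produced by rewriting the head
  of~$C(w)$. If $w$ ends in~$q$, we claim that
  \begin{equation}\label{eqn:call}
    C(w)\quad=\quad
    F_q\ \num{i_1(w)}\cdots\num{i_d(w)}\ \ \num{j_1(w)}\cdots\num{j_d(w)}\ X\ Y\ ,
  \end{equation}
  where $\Sem{X}=s(w)$ and $\Sem{Y}=t(w)$ in both schemes. This holds for the
  empty path because $i_k(\varepsilon)=1$ and $j_k(\varepsilon)=0$. The
  replacements for $\inc_k$ and $\reset_k$ match the definitions of $i_k$
  and~$j_k$, and leave $X$ and~$Y$ unchanged. If $\tau$ performs~$\dec_k$, then
  $f_k$ is instantiated by $\num{i_k(w\tau)}$ and $Nh_k$ by
  $\num{j_k(w\tau)}$. By~\eqref{eqn:K}, the new ground arguments have values
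  $s(w\tau)$ and~$t(w\tau)$. This proves the claim.

  \smallbreak
  We now locate these terms in the two trees. Put
  $\alpha(\varepsilon)=\varepsilon$. If $w$ ends in a state with outgoing
  transitions $\tau_1,\dots,\tau_m$, put
  $\alpha(w\tau_l)=\alpha(w)\,2^{l-1}\,1$. We call $\alpha(w)\,2^l$ a
  \emph{control node} when $0\leq l<m$, and we call $\alpha(w)\,2^m$ the
  \emph{exit} of~$w$. By induction on~$w$, the subtree at~$\alpha(w)$ is
  $\Sem{C(w)}$ in either scheme. Together with~\eqref{eqn:call}, this gives:
  \begin{itemize}
    \item control nodes are labelled~$\g$ in both trees;
    \item if $w$ does not end in~$q_f$, its exit is a leaf~$\la$ in both trees;
    \item if $w$ ends in~$q_f$, the subtree at its exit is $s(w)$
      for~$\mathcal{G}_1$ and $t(w)$ for~$\mathcal{G}_2$.
  \end{itemize}
  The root is a control node or an exit, and so is each child of a control
  node. Every node is therefore a control node or lies in the subtree at an
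  exit, and the list above describes both trees completely.

  By Lemma~\ref{lem:pairs}, the two trees contain no~$\bot$ and have the same
  nodes. They differ if and only if $s(w)\neq t(w)$ for some path~$w$ from
  $q_0$ to~$q_f$. By the same lemma, this means that $M$ accepts.
\end{proof}

\subsection{Witnesses}

The known algorithms at order~1 either bound the depth of a first difference or
search for a proof of equivalence. At order~2, neither kind of witness has
primitive recursive size.

\begin{prop}
  Consider pairs of safe schemes of order~2.
  \begin{enumerate}
    \item For inequivalent pairs, no primitive recursive function of the size
      of the pair bounds the least depth at which the trees differ.
    \item Take any sound and complete proof system for equivalence whose proofs
      are finite words that can be checked primitive recursively. No primitive
      recursive function of the size of an equivalent pair bounds the length of
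      its shortest proof.
  \end{enumerate}
\end{prop}
\begin{proof}
  Suppose that the trees of $\mathcal{G}_1$ and~$\mathcal{G}_2$ differ at a
  node of depth at most~$B$. This node lies in the subtree at the exit of a
  legal path~$w$ from $q_0$ to~$q_f$, and $|w|\leq|\alpha(w)|\leq B$. A bound
  as in the first point would thus let us decide whether $M$ accepts by trying
  all paths of length at most~$B$. This contradicts Lemma~\ref{lem:machines}.

  A bound as in the second point would let us decide equivalence by trying all
  proofs up to that length. This contradicts Proposition~\ref{prop:main}.
\end{proof}

\section{Automata and Transducers}
\label{section:models}

Safe schemes of order~2 can be translated into order-2 pushdown
automata~\cite{KNU}, but the translation introduces silent moves. We give a
direct construction that needs none and that also works for stack automata. We
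then do the same for transducers.

\subsection{Real-Time Automata}

Both kinds of automata have a finite control and a one-way input, and accept by
final state. They differ in their store.
\begin{itemize}
  \item An \emph{order-2 pushdown automaton} has a stack of stacks and sees the
    top symbol of the top stack. It may push or pop a symbol there, duplicate
    the top stack, or discard the top stack.
  \item A \emph{stack automaton}~\cite{GGH} has one stack with a reading head
    that moves up and down. It can detect that the head is at the top, and only
    then may it push or pop.
\end{itemize}
In both models, a move may also be \emph{idle} and leave the store unchanged.
An automaton is \emph{real-time} if each move consumes exactly one input
letter.

\begin{prop}\label{prop:automata}
  Language equivalence is \Ack-hard for real-time deterministic order-2
  pushdown automata, and for real-time deterministic stack automata.
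\end{prop}
\begin{proof}
  For either model, we build automata $\mathcal{A}_1$ and~$\mathcal{A}_2$ over
  the alphabet $T\cup\{\#,1,2\}$. They first read a word $w\in T^*$, push it
  above a bottom marker, and check in their finite control that it is a path
  from $q_0$ to~$q_f$. If so, $\mathcal{A}_m$ reads~$\#$ and enters
  \emph{mode}~$m$. This is the only difference between them.

  \smallbreak
  Suppose that the stack contains $u\in T^*$. A \emph{scan} for counter~$k$
  inspects the longest suffix of~$u$ without~$\reset_k$ and then restores the
  store. The stack automaton walks down until it sees a~$\reset_k$ or the bottom
  marker, and walks back up. The order-2 automaton duplicates its stack, pops
  until it sees a~$\reset_k$ or the bottom marker, and discards the copy. Let
  $\ell$ be the number of moves of this scan. It depends only on $u$, $k$ and
  the model. We use two variants:
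  \begin{itemize}
    \item an \emph{increment scan} adds an idle move for each $\inc_k$ met on
      the way down and one more at the end, so it takes $\ell+i_k(u)$ moves;
    \item a \emph{decrement scan} adds an idle move for each $\dec_k$ met on
      the way down, so it takes $\ell+j_k(u)$ moves.
  \end{itemize}
  Each of these moves reads a digit in $\{1,2\}$ and ignores it.

  In mode~$m$, the automata act according to the top symbol.
  \begin{itemize}
    \item On the bottom marker, mode~1 reads~$\#$ and stops in the only final
      state, while mode~2 has no move.
    \item On a transition that is not a decrement, they read a digit, pop, and
      stay in mode~$m$.
    \item On a transition that performs~$\dec_k$, mode~1 makes an increment
      scan, reads a digit~$c$ with an idle move, and makes a decrement scan.
      Mode~2 does the same with the two scans exchanged. In both cases, they
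      then read a digit, pop, and enter mode~$c$.
  \end{itemize}
  These automata are deterministic and real-time, and have size polynomial in
  that of~$M$.

  \smallbreak
  Let $L_m(u)$ be the language accepted from mode~$m$ with~$u$ on the stack. We
  show by induction that $L_1(u)\neq L_2(u)$ if and only if $u$ is legal. We
  have $L_1(\varepsilon)=\{\#\}$ and $L_2(\varepsilon)=\emptyset$. If $\tau$ is
  not a decrement, then $L_m(u\tau)=\{1,2\}\,L_m(u)$, and the first point of
  Lemma~\ref{lem:legal} applies.

  Suppose that $\tau$ performs~$\dec_k$. Write $i=i_k(u\tau)$ and
  $j=j_k(u\tau)$, and let $\ell$ be the length of the scan on~$u\tau$. Then
  \[
    L_1(u\tau)=\bigcup_{p}\,p\,L_{p_{\ell+i+1}}(u)
    \qquad\hbox{and}\qquad
    L_2(u\tau)=\bigcup_{p}\,p\,L_{p_{\ell+j+1}}(u)\ ,
  \]
  where $p$ ranges over $\{1,2\}^{2\ell+i+j+2}$. All these words~$p$ have the
  same length, so the two unions are equal exactly when they agree term by
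  term. By Lemma~\ref{lem:coordinates}, they differ if and only if $i\neq j$
  and $L_1(u)\neq L_2(u)$. The second point of Lemma~\ref{lem:legal} completes
  the induction.

  The language of~$\mathcal{A}_m$ is the union of the sets $w\,\#\,L_m(w)$ over
  all paths~$w$ from $q_0$ to~$q_f$. The two languages therefore differ exactly
  when $M$ accepts.
\end{proof}

\subsection{Macro Tree Transducers}

We view a word of~$T^*$ as a monadic tree: the empty word is a leaf
$\varepsilon$, and $w\tau$ is the tree~$\tau(w)$. A \emph{total deterministic
macro tree transducer}~\cite{EV} on such inputs has finitely many states, each
with a fixed list of parameters. For each state~$\varphi$, there is one rule
for $\varphi(\varepsilon,\vec z\,)$ and, for each $\tau\in T$, one rule for
$\varphi(\tau(x),\vec z\,)$. Right sides are built from output symbols,
parameters and, in the second case, possibly nested calls $\psi(x,\dots)$ to
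states. The rules define the value of each state by induction on the input.
The transducer computes the value of a chosen initial state, which has no
parameter.

\begin{prop}\label{prop:mtt}
  Equivalence of total deterministic macro tree transducers is \Ack-hard, even
  when the input is monadic, the output symbols are $\g$, $\la$ and~$\lb$, and
  each state has at most one parameter.
\end{prop}
\begin{proof}
  In the rules below, $D(e)$ abbreviates $\g(e,e)$. For each counter~$k$, we
  take two states with one parameter. Their rules are
  $f_k(\varepsilon,z)\to D(z)$, $h_k(\varepsilon,z)\to z$ and
  \begin{align*}
    f_k(\tau(x),z)\quad&\to\quad
    \begin{cases}
      D\big(f_k(x,z)\big) & \hbox{if $\tau$ performs $\inc_k$,}\\
      D(z)                & \hbox{if $\tau$ performs $\reset_k$,}\\
      f_k(x,z)            & \hbox{otherwise,}
    \end{cases}\\
    h_k(\tau(x),z)\quad&\to\quad
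    \begin{cases}
      D\big(h_k(x,z)\big) & \hbox{if $\tau$ performs $\dec_k$,}\\
      z                   & \hbox{if $\tau$ performs $\reset_k$,}\\
      h_k(x,z)            & \hbox{otherwise.}
    \end{cases}
  \end{align*}
  By induction, $f_k(w,z)=D^{i_k(w)}(z)$ and $h_k(w,z)=D^{j_k(w)}(z)$.

  For each $q\in Q$, we take two states $s_q$ and~$t_q$ without parameters. On
  the input~$\varepsilon$, they all output~$\la$, except for $t_{q_0}$, which
  outputs~$\lb$. On the input~$\tau(x)$, both $s_q$ and~$t_q$ output~$\la$ if
  the target of~$\tau$ is not~$q$. Otherwise, let $p$ be the source of~$\tau$.
  If $\tau$ is not a decrement, the rules are $s_q(\tau(x))\to s_p(x)$ and
  $t_q(\tau(x))\to t_p(x)$. If $\tau$ performs~$\dec_k$, they are
  \begin{align*}
    s_q(\tau(x))\quad&\to\quad
      f_k\Big(x,\ \g\big(D(h_k(x,s_p(x))),\,D(h_k(x,t_p(x)))\big)\Big)\ ,\\
    t_q(\tau(x))\quad&\to\quad
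      D\Big(h_k\big(x,\ \g\big(f_k(x,s_p(x)),\,f_k(x,t_p(x))\big)\big)\Big)\ .
  \end{align*}
  In this last case, put $i=i_k(w\tau)=i_k(w)$ and $j=j_k(w\tau)=j_k(w)+1$. We
  obtain
  \[
    s_q(w\tau)=[i,j]\big(s_p(w),t_p(w)\big),
    \qquad
    t_q(w\tau)=[j,i]\big(s_p(w),t_p(w)\big)\ .
  \]
  By induction on~$w$, using Lemmas \ref{lem:selector} and~\ref{lem:legal}, we
  have $s_q(w)\neq t_q(w)$ if and only if $w$ is a legal path from $q_0$
  to~$q$. The transducers with initial states $s_{q_f}$ and~$t_{q_f}$ are thus
  inequivalent exactly when $M$ accepts.
\end{proof}

\section*{Concluding Remarks}

\subsection*{Toward Zero Tests}

A selector makes two trees equal when $i=j$, which discards the runs that take
a counter below zero. To simulate a zero test, and so obtain undecidability,
one would want the opposite: two trees that are equal whenever $i>j$ and
different when $i=j$. No fixed combination of our operations does this.

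\newtheorem*{lemzero}{Lemma~\ref{lem:zero}}
\begin{lemzero}
  Let $u$ and $v$ be expressions built from $\la$, $\lb$, $\g$, $D^i$
  and~$D^j$, where $i$ and $j$ are variables. If $u$ and $v$ denote the same
  tree whenever $i>j$, then they denote the same tree for all $i,j\in\Nat$.
\end{lemzero}

The proof is in the appendix. The lemma only excludes the most direct
strengthening of the reduction, and is not a decidability result.

\subsection*{Upper Bounds}

Zeroness of polynomial automata belongs to \Ack{}~\cite{BDSW}, by a
quantitative form of Hilbert's basis theorem. The encoding used in the appendix
also turns trees into polynomials. Its variables do not commute, however, so
that theorem does not apply. We do not know whether our lower bound is tight,
even for the transducers of Proposition~\ref{prop:mtt}.

\begin{thebibliography}{BDSW17}

\bibitem[BDSW17]{BDSW}
M.~Benedikt, T.~Duff, A.~Sharad and J.~Worrell,
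\emph{Polynomial automata: zeroness and applications}, LICS, 2017.

\bibitem[BG12]{BG}
C.~Broadbent and S.~G\"oller,
\emph{On bisimilarity of higher-order pushdown automata: undecidability at
order two}, FSTTCS, 2012.

\bibitem[CM13]{CM}
P.~Clairambault and A.~S. Murawski,
\emph{B\"ohm trees as higher-order recursive schemes}, FSTTCS, 2013.

\bibitem[Cou78]{Courcelle}
B.~Courcelle,
\emph{A representation of trees by languages I, II},
Theoret. Comput. Sci. \textbf{6} and \textbf{7} (1978).

\bibitem[Dam82]{Damm}
W.~Damm,
\emph{The IO- and OI-hierarchies},
Theoret. Comput. Sci. \textbf{20} (1982).

\bibitem[Eng80]{Engelfriet80}
J.~Engelfriet,
\emph{Some open questions and recent results on tree transducers and tree
languages}, Formal Language Theory: Perspectives and Open Problems, Academic
Press, 1980.

\bibitem[Eng91]{Engelfriet91}
J.~Engelfriet,
\emph{Iterated stack automata and complexity classes},
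Inform. and Comput. \textbf{95} (1991).

\bibitem[EV85]{EV}
J.~Engelfriet and H.~Vogler,
\emph{Macro tree transducers},
J. Comput. System Sci. \textbf{31} (1985).

\bibitem[FS06]{FS}
S.~Fratani and G.~S\'enizergues,
\emph{Iterated pushdown automata and sequences of rational numbers},
Ann. Pure Appl. Logic \textbf{141} (2006).

\bibitem[GGH67]{GGH}
S.~Ginsburg, S.~A. Greibach and M.~A. Harrison,
\emph{One-way stack automata}, J. ACM \textbf{14} (1967).

\bibitem[Jan14]{Jancar}
P.~Jan\v{c}ar,
\emph{Equivalences of pushdown systems are hard}, FoSSaCS, 2014.

\bibitem[KNU02]{KNU}
T.~Knapik, D.~Niwi\'nski and P.~Urzyczyn,
\emph{Higher-order pushdown trees are easy}, FoSSaCS, 2002.

\bibitem[Man15]{Maneth}
S.~Maneth,
\emph{A survey on decidable equivalence problems for tree transducers},
Internat. J. Found. Comput. Sci. \textbf{26} (2015).

\bibitem[Ong06]{Ong06}
C.-H.~L. Ong,
\emph{On model-checking trees generated by higher-order recursion schemes},
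LICS, 2006.

\bibitem[Ong15]{Ong15}
C.-H.~L. Ong,
\emph{Higher-order model checking: an overview}, LICS, 2015.

\bibitem[Sch10]{Schnoebelen}
Ph.~Schnoebelen,
\emph{Revisiting Ackermann-hardness for lossy counter machines and reset Petri
nets}, MFCS, 2010.

\bibitem[Sch16]{Schmitz}
S.~Schmitz,
\emph{Complexity hierarchies beyond Elementary},
ACM Trans. Comput. Theory \textbf{8} (2016).

\bibitem[S\'en01]{Senizergues}
G.~S\'enizergues,
\emph{$L(A)=L(B)$? Decidability results from complete formal systems},
Theoret. Comput. Sci. \textbf{251} (2001).

\bibitem[SMK18]{SMK}
H.~Seidl, S.~Maneth and G.~Kemper,
\emph{Equivalence of deterministic top-down tree-to-string transducers is
decidable}, J. ACM \textbf{65} (2018).

\bibitem[Sti02]{Stirling02}
C.~Stirling,
\emph{Deciding DPDA equivalence is primitive recursive}, ICALP, 2002.

\bibitem[Sti06]{Stirling06}
C.~Stirling,
\emph{Second-order simple grammars}, CONCUR, 2006.

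\end{thebibliography}

\appendix

\section{Identities between Iterated Contexts}

\begin{lem}\label{lem:zero}
  Let $u$ and $v$ be expressions built from $\la$, $\lb$, $\g$, $D^i$
  and~$D^j$, where $i$ and $j$ are variables. If $u$ and $v$ denote the same
  tree whenever $i>j$, then they denote the same tree for all $i,j\in\Nat$.
\end{lem}

\begin{proof}
  We map finite trees to the free associative ring
  $\mathbb{Z}\langle x,y,\alpha,\beta\rangle$ by
  \[
    P(\la)=\alpha,\qquad
    P(\lb)=\beta,\qquad
    P\big(\g(s,t)\big)=x\,P(s)+(y-x)\,P(t)\ .
  \]
  The elements $x$, $y-x$, $\alpha$ and $\beta$ also generate this ring freely.
  Written in these generators, $P(s)$ is the sum of the branches of~$s$, each
  followed by the label of its leaf. Hence $P$ is injective. Moreover,
  $P(D^n(s))=y^nP(s)$.

  It follows that $P(u)-P(v)$ expands into an integer combination of formal
  monomials
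  \[
    y^{\ell_0}\,x\,y^{\ell_1}\,x\cdots x\,y^{\ell_n}\,\gamma\ ,
  \]
  where $\gamma\in\{\alpha,\beta\}$ and each~$\ell_r$ is an affine function
  of~$(i,j)$. The expansion does not depend on the values of $i$ and~$j$. We
  collect the formal monomials that are identical.

  Two distinct affine functions agree on at most a line, and finitely many
  lines do not cover the pairs $(i,j)\in\Nat^2$ with $i>j$. We can thus choose
  such a pair at which all the distinct affine functions in the expansion take
  distinct values. At this pair, distinct formal monomials become distinct
  monomials of the ring. Since $P(u)=P(v)$ there, all the collected
  coefficients are zero. So $P(u)=P(v)$ for all $i$ and~$j$, and the
  injectivity of~$P$ gives the result.
\end{proof}

\end{document}
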